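# A one-lemma disproof of the recolouring version of Hadwiger's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Heinrich, Legrand-Duchesne and Narboni proved that there are graphs with no $K_t$ minor whose $(\frac32-\varepsilon)t$-colourings are not all Kempe equivalent. Their proof has three probabilistic arguments: two to exclude the minor and one to find a second colouring. We give a short, self-contained proof with a single union bound. The bags of a clique minor touch pairwise, and so do the classes of an optimal colouring. One lemma about pairwise touching sets therefore both excludes the minor and supplies the second colouring.

## 1. Introduction

All graphs are finite and simple. A *$k$-colouring* is a proper colouring with colours from $\{1,\dots,k\}$. A *Kempe change* swaps two colours on one component of the subgraph induced by those two colours. Two $k$-colourings are *Kempe equivalent* if a sequence of Kempe changes turns one into the other.

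A $k$-colouring is *frozen* if it uses all $k$ colours and every two colour classes induce a connected subgraph. A Kempe change in a frozen colouring only exchanges the names of two classes. Hence a frozen colouring is equivalent only to colourings with the same classes.

A *quasi-$K_k$-minor* consists of $k$ disjoint non-empty vertex sets such that the union of any two induces a connected subgraph. The classes of a frozen $k$-colouring form one.

Two disjoint vertex sets *touch* if an edge joins them. A *touching family* is a family of disjoint non-empty vertex sets, every two of which touch. A $K_t$ minor is given by a touching family of $t$ sets, its *bags*, each inducing a connected subgraph. We write $h(G)$ for the largest $t$ such that $G$ has a $K_t$ minor.

### Previous results

Las Vergnas and Meyniel [7] conjectured the following for every graph with no $K_t$ minor:

- all its $t$-colourings are Kempe equivalent;
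- each of its $t$-colourings is Kempe equivalent to a $(t-1)$-colouring;
- it has no quasi-$K_t$-minor.

The main theorem of [3] disproves all three conjectures.

**Theorem A** (Bonamy, Heinrich, Legrand-Duchesne and Narboni [3]). *Let $0<\varepsilon<\frac32$ and let $t$ be sufficiently large.*

*(a) For $k=\lceil(\frac32-\varepsilon)t\rceil$, there is a graph with no $K_t$ minor that has a frozen $k$-colouring and whose $k$-colourings are not all Kempe equivalent.*

*(b) There is a graph $G$ with a quasi-$K_t$-minor and $h(G)<(\frac23+\varepsilon)t$.*

I know of no improvement on these constants. The addendum to [3] records that the same random graph had been found by Reed [8] and by Böhme, Kostochka and Thomason [1], apparently without the application to Kempe equivalence. The proof in [3] is the simplest earlier proof of the whole of Theorem A that I know.

### What is new

We keep the random graph and simplify the argument. The new point is that the estimate which bounds clique minors also bounds the chromatic number. No recolouring has to be constructed, and cliques need no separate treatment. We prove Theorem A in the following quantitative form.

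**Theorem 1.** *Let $n\ge2$ and $r=\lceil 1024\ln(2n)\rceil+1$. There is a graph $G$ on $2n$ vertices with a frozen $n$-colouring such that*
$$h(G)\le \tfrac23n+4r\qquad\text{and}\qquad \chi(G)\le \tfrac23 n+8r .$$

Section 2 contains the entire proof and uses no outside result.

## 2. The proof

Let $n$ and $r$ be as in Theorem 1. Let $V$ be the union of $n$ disjoint pairs $T_i=\{a_i,b_i\}$, and give both vertices of $T_i$ colour $i$.

**Lemma 2.** *There is a graph $G$ on $V$ for which this colouring is proper and frozen, and which has the following property. If $U\subseteq V$ and $\mathcal F$ is a touching family of subsets of $U$, none equal to any $T_i$, then*
$$|\mathcal F|\le \tfrac13|U|+4r .$$

*Proof.* Between every two pairs $T_i,T_j$ put three of the four possible edges, choosing the omitted edge uniformly and independently. Add no other edges. Each $T_i\cup T_j$ induces a path, so the colouring is proper and frozen.

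Call a family of disjoint sets *thin* if each member has one or two vertices and all vertices in its union have different colours. Within the union of a fixed thin family, edges appear independently with probability $\frac34$. So any two members fail to touch with probability at least $4^{-4}=\frac1{256}$, independently over all pairs of members. There are at most $(2n)^{2r}$ thin families with $r$ members. The expected number of them that are touching is therefore at most
$$(2n)^{2r}\Bigl(1-\frac1{256}\Bigr)^{\binom r2}<\exp\Bigl(r\Bigl(2\ln(2n)-\frac{r-1}{512}\Bigr)\Bigr)\le1 .$$
Fix an outcome $G$ in which there is none.

Given $U$ and $\mathcal F$, take a maximal thin subfamily of $\mathcal F$. It has fewer than $r$ members, so it uses fewer than $2r$ colours. Let $X$ be the set of all vertices with these colours. At most $|X|\le4r$ members of $\mathcal F$ meet $X$. Every other member has at least three vertices: otherwise, not being a $T_i$, it could be added to the thin subfamily. So there are at most $|U|/3$ other members. ∎

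*Proof of Theorem 1.* Take $G$ from Lemma 2.

The bags of a clique minor form a touching family. No bag is a $T_i$, because bags are connected. The lemma with $U=V$ gives $h(G)\le\frac23n+4r$.

Now let $U$ be either of the halves $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$. The classes of an optimal colouring of $G[U]$ form a touching family, since two classes that did not touch could be merged. No class is a $T_i$, because $U$ contains none. The lemma gives $\chi(G[U])\le\frac13n+4r$. Using disjoint sets of colours on the two halves, we get $\chi(G)\le\frac23n+8r$. ∎

*Proof of Theorem A.* For (a), apply Theorem 1 with $n=k$. Since $r=O(\log t)$, for large $t$ we have
$$h(G)\le\bigl(1-\tfrac23\varepsilon\bigr)t+O(\log t)<t
\qquad\text{and}\qquad
\chi(G)\le\tfrac23k+O(\log k)<k .$$
Thus $G$ has no $K_t$ minor, and it has a $k$-colouring that leaves a colour unused. This colouring is not Kempe equivalent to the frozen one.

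For (b), apply Theorem 1 with $n=t$. The classes of the frozen colouring form a quasi-$K_t$-minor, and $h(G)\le\frac23t+O(\log t)<(\frac23+\varepsilon)t$ for large $t$. ∎

## 3. Remarks

**Conventions.** The proof of (a) is unchanged if $k$ is rounded down. It also works if colourings are required to use every colour. In that case, split classes of the colouring built from the two halves until there are exactly $k$. Each class still lies in one half, so the partition differs from the frozen one.

**An explicit range.** For $n\ge400\,000$ we have $24r<n$, so Theorem 1 gives $h(G)<n$ and $\chi(G)<n$. Taking $n=t$ shows that all three conjectures of Las Vergnas and Meyniel fail for every $t\ge400\,000$. This threshold has not been optimised.

**The second colouring needs an argument.** Suppose the omitted edge is always $b_ib_j$. Then the vertices $a_i$ form a clique, and in any $n$-colouring each $b_i$ must take the colour of $a_i$. So the construction by itself does not guarantee a second partition. What the proof above shows is that the property used to exclude large minors already guarantees one.

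## 4. Comparison and credit

The following table lists the steps of [3] and what replaces them.

| Step in [3] | Here |
|---|---|
| A union bound for minors whose bags have one vertex, and another for minors whose bags have two | One union bound |
| A third probabilistic argument, finding four colour classes with a prescribed pattern of non-edges | Not needed |
| An explicit recolouring of those four classes | Lemma 2 applied to an optimal colouring of each half |
| Splitting a minor into three types, thinning one type, and combining three claims with auxiliary parameters | One maximal subfamily and one count |

The random graph is that of [8, 1, 3]. The union bound is of the kind introduced by Erdős [4]. Bounding clique minors of random graphs through touching families goes back to Bollobás, Catlin and Erdős [2]. The maximal thin subfamily is a form of the greedy selection in [3], and the count of bags with at least three vertices also appears there. That the classes of an optimal colouring touch pairwise is a standard fact about complete colourings; see [5]. Frozen colourings are studied under the name *Kempe-colorings* by Kriesell [6].

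My account of [1] and [8] rests on the addendum to [3] and the abstract of [1]. I therefore claim no priority for the logarithmic error term in the bound on $h(G)$. The contribution of this note is the derivation of all of Theorem A, including the Kempe inequivalence, from Lemma 2 alone.
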